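# Explicit Group Testing at the Information-Theoretic Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct deterministic nonadaptive designs that identify $k$ random defectives among $n$ items with the asymptotically optimal number of tests, including the leading constant, for every $k\le n/2$. Each entry of the test matrix is computable in time polylogarithmic in $n$, and decoding takes time polynomial in $k\log n$. Previously the optimal constant was attained only by random designs. We also construct, in deterministic polynomial time and for all parameters, $(k,\varepsilon)$-disjunct matrices with $O(k\log(n/\varepsilon))$ rows.

## 1. Introduction

The items are $0,\dots,n-1$, and an unknown set $S$ of them is defective. A *test* is a set of items, and it is positive if it meets $S$. A *design* is a list of tests fixed in advance, viewed as the rows of a binary matrix. The goal is to recover $S$ exactly.

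In the *uniform model*, $S$ is a uniformly random $k$-set. In the *i.i.d. model*, each item is defective independently with probability $k/n$. A design is *strongly explicit* if any given entry of its matrix can be computed deterministically in time $(\log n)^{O(1)}$. We write $\log$ for $\log_2$ and put

$$
m^*(n,k)=\min\Big\{n,\ \max\Big\{k\log\frac nk,\ \frac{k\log k}{\ln 2}\Big\}\Big\}.
$$

### Previous results

**The threshold.** Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick [3] proved that $m^*$ is the sharp threshold when $k=n^\theta$ with $0<\theta<1$. Bay, Price and Scarlett [1] extended this to general $k$. In the uniform model with $k\le n/2$, every scheme whose success probability is bounded away from zero needs $(1-o(1))m^*$ tests, and random designs succeed with $(1+\delta)m^*$ tests for any fixed $\delta>0$.

**Explicit designs.**

- Mazumdar [11] obtained error probability $\varepsilon$ with $O\big(k\frac{\log n}{\log k}\log\frac n\varepsilon\big)$ tests.
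- Inan, Kairouz, Wootters and Özgür [6] showed that the Kautz–Singleton design [8] succeeds with $(4+\delta)k\log n$ tests when $k=\Omega(\log^2 n)$. They asked about smaller $k$.
- Inan and Özgür [7] combined explicitness and efficient decoding with an order-optimal number of tests.
- To our knowledge the best constant is that of Tran and Scarlett [15], who use $(1/\ln2+\delta)k\log n$ tests. They require $k=\Omega(\log^2n)$, and $n$ must be a power of a prime power $q=\Theta(k)$. For $k=n^\theta$ this covers only $\theta=1/2,1/3,\dots$.

**Sublinear-time decoding.** Even for random designs, the best bound we know with decoding time sublinear in $n$ is $(1/\ln 2+\delta)k\log n$ tests. It is due to Wang, Gabrys and Guruswami [16], who asked how far the constant can be reduced.

### New results

**Theorem 1.** For every $\delta>0$ there are $c>0$ and $n_0$ such that, for all $n\ge n_0$ and all $1\le k\le n$, there is a strongly explicit design with at most

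$$(1+\delta)\,m^*(n,k)$$

tests. It has a deterministic decoder with running time $\min\{n,k^{3.9}\}(\log n)^{O(1)}$, whose error probability in the uniform model is at most

$$\max\big\{k,\ 2^{(\log n)^{1/4}}\big\}^{-c}.$$

In the i.i.d. model the same bound holds with an additional term $e^{-ck}$. The exponents in the running times are absolute, and the constant factors depend on $\delta$.

By [1, 3], the leading constant cannot be improved by any design, explicit or not. For $k=n^\theta$, Theorem 1 lowers the coefficient of $k\log n$ from $1/\ln 2$ to $\max\{1-\theta,\theta/\ln2\}$. This is a strict improvement for every $\theta\in(0,1)$, by a factor of up to $1+1/\ln 2\approx2.44$.

The theorem also covers $k=o(\log^2n)$, including constant $k$. For $k\le n^{1/4}$ its decoder runs in sublinear time, so it answers the question of [16] in that range, although the decoder of [16] is faster.

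Our second result treats arbitrary error probabilities. A matrix is *$(k,\varepsilon)$-disjunct* if, with probability at least $1-\varepsilon$, the union of the supports of a uniformly random set of $k$ columns contains the support of no other column. For such a matrix, discarding all items that lie in a negative test recovers $S$ with probability at least $1-\varepsilon$.

**Theorem 2.** For all $1\le k<n$ and $0<\varepsilon<1$, a $(k,\varepsilon)$-disjunct matrix with $n$ columns and $O(k\log(n/\varepsilon))$ rows can be constructed deterministically in time polynomial in $n$ and $\log(1/\varepsilon)$.

This removes the factor $\log n/\log k$ from Mazumdar's bound for all parameters.

### Ideas and credit

The main design consists of residue classes inside a sliding window. Testing residue classes is the Chinese remainder sieve of Eppstein, Goodrich and Hirschberg [4]. Spatial coupling, weighted scores and a final correction step come from [3], where the design is random.

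Our main technical step replaces the randomness of the design by two elementary intersection bounds. They imply that any fixed number of items behave almost independently. As a result, each item shares tests with only boundedly many items whose scores are misleading, and decoding errors cannot propagate.

Joining pieces of an item by a common identifier is in the spirit of [5]. For very small $k$ we use a separate concatenated design. It borrows the header and body structure of [2], the signatures of [9], and classical random coding [10].

### Conventions

Fix a rational $\eta\in(0,1/10]$. We obtain $(1+O(\eta))m^*$ tests with an absolute implied constant, so Theorem 1 follows by taking $\eta$ small. Other implied constants may depend on $\eta$. Sections 3, 4 and 5 treat three ranges of $k$ that together cover $1\le k\le n$.

In computations, an irrational number inside a floor or ceiling is replaced by a lower or upper approximation, respectively, with error at most $1/n$. Other real numbers are computed to the same precision. All estimates below allow for these errors.

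An event is *increasing* if it is preserved when defectives are added.

**Lemma 3.** Let $P$ denote the i.i.d. model and $P_k$ the uniform model. Every event $F$ satisfies $P_k(F)\le O(\sqrt k)P(F)$. Every increasing event $H$ satisfies $P_k(H)\le 2P(H)$.

*Proof.* We have $P_k=P(\,\cdot\mid |S|=k)$, and $P(|S|=k)=\Omega(k^{-1/2})$ by Stirling's formula. For increasing $H$, the probability $P_j(H)$ is nondecreasing in $j$. A binomial variable with integer mean $k$ has median $k$. Hence $P(H)\ge P(|S|\ge k)P_k(H)\ge P_k(H)/2$. ∎

## 2. The sliding sieve

Let $N,D,w$ be positive integers, let $0<p<1$, and put $K=pN$. Assume

$$
p\le K^{-\eta},\qquad N\le K^7,\qquad (1+\eta)\log K\le w\le5\log K,\qquad \ln D\le(1-4\eta)w. \tag{1}
$$

In this section the items are $V=\{0,\dots,N-1\}$. They belong to $S$ independently, with possibly different probabilities, each at most $p$. The decoder receives a list of *candidates* containing $S$, in one of two settings.

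- **(A)** All items are candidates, and $D\ge1/p$.
- **(B)** $V$ is partitioned into *families* of size $D$. The candidates are the members of the families that meet $S$.

Asymptotic notation refers to $K\to\infty$, uniformly under (1).

**Proposition 4.** For large $K$, the design below has at most $(1+o(1))Kw/\ln2$ tests. With $C$ candidates, its decoder takes time $(C+K)(\log K)^{O(1)}$. In either setting there is an increasing event $H$ such that

$$\Pr(H)\le K^{-\eta/2},\qquad \Pr(\text{the decoder errs and }H\text{ does not occur})\le K^{-2}.$$

### 2.1 The design

Put

$$Q=\lceil K^{2/3}\rceil,\qquad h=\Big\lfloor\frac{(1-p)Q\ln2}{pw}\Big\rfloor,\qquad q_j=Q+(j\bmod w).$$

For $1\le j\le\lceil N/h\rceil+w-1$ and $0\le a<q_j$, the test with index $(j,a)$ is

$$\{v\in V:\ (j-w)h\le v<jh,\quad v\equiv a \pmod{q_j}\}.$$

We call $j$ its *window*, and we distinguish tests by their indices. Pad each window with empty tests so that it has $Q+w$ rows. The number of rows is then at most

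$$(N/h+w)(Q+w)=(1+o(1))Kw/\ln2.$$

An item $v$ lies in exactly $w$ tests $t_1(v),\dots,t_w(v)$, where $t_i(v)$ has window $\lfloor v/h\rfloor+i$. These tests have distinct moduli. Write $T(v)$ for the set of these tests.

The test $t_i(v)$ contains at most $(w-i+1)h/Q$ items smaller than $v$, at most $ih/Q$ items larger than $v$, and at most $wh/Q$ items other than $v$. Since $\ln(1-p)\ge-p/(1-p)$, we have $(1-p)^{h/Q}\ge2^{-1/w}$. Therefore every fixed $U\subseteq t_i(v)\setminus\{v\}$ satisfies

$$
\begin{aligned}
\Pr(U\text{ has no defective smaller than }v)&\ge\alpha_i:=2^{-(w-i+1)/w},\\
\Pr(U\text{ has a defective larger than }v)&\le\beta_i:=1-2^{-i/w},\\
\Pr(U\text{ has no defective})&\ge1/2.
\end{aligned}\tag{2}
$$

Two distinct items are *neighbours* if they share a test. Each item has at most $w\cdot wh/Q\le w/p$ neighbours.

**Lemma 5.** Two distinct items share at most $10$ tests. The expected number of defectives in the intersection of two distinct tests is at most $2K^{-\eta}$.

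*Proof.* Two distinct moduli have greatest common divisor less than $w$. Hence $s$ distinct moduli have least common multiple at least $Q^s/w^{\binom s2}$. For $s=11$ this exceeds $K^7\ge N$, which proves the first claim.

Two distinct tests with a common item have distinct moduli, so they share at most $Nw/Q^2+1$ items. The expected number of defectives among these is at most $wK^{-1/3}+p\le2K^{-\eta}$. ∎

Let $G$ be the following event: for all $y,y'\in V$, possibly equal, at most $\sqrt w$ defectives lie in two or more tests of $T(y)\cup T(y')$.

For fixed $y,y'$, the number of such defectives is a sum of independent indicators with mean $\mu\le\binom{2w}{2}2K^{-\eta}\le K^{-\eta/2}$. By a union bound over $j$-sets, such a sum is at least $j$ with probability at most $\mu^j$. Thus

$$\Pr(\overline G)\le N^2K^{-\eta\sqrt w/2}\le K^{-3}. \tag{3}$$

### 2.2 The decoder

Let $a_i=\ln(1/\beta_i)$. For $X\subseteq V$, define the score

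$$\sigma_X(v)=\sum_{i=1}^w a_i\,\mathbf 1\{t_i(v)\text{ has no element of }X\text{ smaller than }v\}.$$

Call a candidate *live* if all its tests are positive. The decoder makes two passes.

1. Start with $X=\varnothing$. Visit the live candidates in increasing order, and add $v$ to $X$ if $\sigma_X(v)\ge(1-2\eta)w$.
2. Keep $X$ fixed. Output every live candidate $v$ that has at least $\sqrt w$ tests disjoint from $X\setminus\{v\}$.

Maintaining the counter $|t\cap X|$ for each test $t$ gives the stated running time.

Since $1-2^{-s}\ge s/2$ on $[0,1]$, we have $a_i\le\ln(2w/i)$. Consequently,

$$\max_i a_i\le\ln(2w),\qquad \sum_i a_i^2\le w\int_0^1\ln^2(2/s)\,ds\le4w. \tag{4}$$

Dominated convergence and the substitution $u=2^{-s}$ give

$$
\frac1w\sum_i\alpha_ia_i\ \longrightarrow\ \int_0^1 2^{s-1}\ln\frac1{1-2^{-s}}\,ds
=\frac1{2\ln2}\int_{1/2}^1\frac{-\ln(1-u)}{u^2}\,du=1. \tag{5}
$$

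The last integrand has antiderivative $\ln u+\frac{1-u}{u}\ln(1-u)$.

### 2.3 Joint bounds for exceptional items

The following notions depend only on $S$, and not on the decoder's decisions.

- An item $v$ is *weak* if $v\in S$ and $\sigma_S(v)<(1-\eta)w$.
- It is a *mimic* if $v\notin S$, all its tests are positive, and $\sigma_S(v)>(1-3\eta)w$.
- It is *hidden* if $v\in S$ and fewer than $2\sqrt w$ of its tests contain no other defective.

Put $\rho=e^{-\eta^2w/8}$.

**Lemma 6.** Fix $r$, and let $K$ be large in terms of $r$ and $\eta$. For distinct items $y_1,\dots,y_r$ and any set $W$ of at most $r$ items:

(a) $\Pr(G,\text{ and all }y_l\text{ are weak})\le(p\rho)^r$.

(b) $\Pr(G,\ W\subseteq S,\text{ and all }y_l\text{ are mimics})\le p^{|W|}(\rho/D)^r$.

(c) $\Pr(G,\text{ and }y_1\text{ is hidden})\le p\,2^{-(1-o(1))w}$.

*Proof.* Let $Z$ consist of $W$ and all items lying in at least two tests of $\bigcup_lT(y_l)$. This set is deterministic and contains every $y_l$.

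Let $E_l$ be the set of indices $i$ for which $t_i(y_l)$ contains no $y_{l'}$ with $l'\ne l$. By Lemma 5, $|E_l|\ge w-10r$. For $i\in E_l$, put $U_{li}=t_i(y_l)\setminus Z$. The sets $U_{li}$ and $Z$ are pairwise disjoint, so their intersections with $S$ are mutually independent.

On $G$ we have $|S\cap Z|\le r+r^2\sqrt w$. Each element of $S\cap Z$ other than $y_l$ lies in at most ten tests of $y_l$. Hence, on $G$ and for each $l$, all but $O(\sqrt w)$ indices $i\in\{1,\dots,w\}$ satisfy

$$i\in E_l\quad\text{and}\quad (S\cap t_i(y_l))\setminus\{y_l\}=S\cap U_{li}. \tag{6}$$

In each part we use (6) to show that the event in question is contained in an intersection of independent events. We never condition on $G$.

(a) Let $\xi_{li}$ indicate that $U_{li}$ has no defective smaller than $y_l$, and let $Y_l=\sum_{i\in E_l}a_i\xi_{li}$. By (2), (4) and (5), $\mathbb EY_l\ge(1-o(1))w$.

On $G$, (6) gives $|Y_l-\sigma_S(y_l)|=O(\sqrt w\log w)$. If $y_l$ is also weak, it follows that $Y_l\le\mathbb EY_l-\eta w/2$. By Hoeffding's inequality and (4), this event has probability at most

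$$\exp\big(-2(\eta w/2)^2/(4w)\big)=\rho.$$

These $r$ events are independent of one another and of the event $\{y_1,\dots,y_r\}\subseteq S$, which has probability at most $p^r$.

(b) For $i\in E_l$, define

$$
\Lambda_{li}=\begin{cases}
1&\text{if }\xi_{li}=0,\\
1/\beta_i&\text{if }\xi_{li}=1\text{ and }S\cap U_{li}\ne\varnothing,\\
1/w&\text{if }S\cap U_{li}=\varnothing .
\end{cases}
$$

The items of $U_{li}$ below $y_l$ are independent of those above it. So (2) gives

$$\mathbb E\Lambda_{li}\le\Pr(\xi_{li}=0)+\Pr(\xi_{li}=1)+1/w=1+1/w.$$

Thus $\Lambda_l=\prod_{i\in E_l}\Lambda_{li}$ has mean at most $e$.

Suppose that $G$ holds and $y_l$ is a mimic. For each index satisfying (6), the set $U_{li}$ meets $S$, and $\ln\Lambda_{li}$ equals the $i$th term of $\sigma_S(y_l)$. Therefore

$$\ln\Lambda_l\ge(1-3\eta)w-O(\sqrt w\log w).$$

By Markov's inequality and (1), this event has probability at most $e^{-(\eta-o(1))w}/D\le\rho/D$. These $r$ events are independent of one another and of the event $W\subseteq S$.

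(c) Take $r=1$. If $G$ holds and $y_1$ is hidden, then $y_1\in S$ and only $O(\sqrt w)$ of the $w$ sets $U_{1i}$ avoid $S$. By (2), each avoids $S$ independently with probability at least $1/2$. So the probability is at most

$$p\,2^{-w}\sum_{j\le O(\sqrt w)}\binom wj=p\,2^{-(1-o(1))w}.\qquad∎$$

### 2.4 Proof of Proposition 4

Let $H$ be the event that some item is hidden. It is increasing. By (1), (3) and Lemma 6(c),

$$\Pr(H)\le K^{-3}+K2^{-(1-o(1))w}\le K^{-\eta/2}.$$

Call an item *bad* if it is weak, or if it is both a candidate and a mimic. Take $r=\lceil80/\eta^2\rceil$. For large $K$ we have $w\rho\le K^{-\eta^2/8}$, and so $N(w\rho)^r\le K^{-3}$.

By Lemma 6, the intersection of $G$ with each of the following events has probability at most $K^{-3}$.

- Some item has $r$ weak neighbours. The union bound gives $N(w/p)^r(p\rho)^r=N(w\rho)^r$.
- In setting (A), some item has $r$ neighbours that are mimics. The bound is $N(w/p)^r(\rho/D)^r\le N(w\rho)^r$, since $pD\ge1$.
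- In setting (B), some item has $r$ neighbours that are candidate mimics and lie in distinct families. Each of these families contains a defective. Summing over the $D^r$ sets $W$ with one member from each family gives $N(w/p)^rD^rp^r(\rho/D)^r=N(w\rho)^r$.
- In setting (B), some family contains $r$ mimics. The bound is $ND^r(\rho/D)^r=N\rho^r$.

Together with (3), this shows that with probability at least $1-4K^{-3}\ge1-K^{-2}$, every item has fewer than $r^2$ bad neighbours. In that case Lemma 5 gives:

$$\text{for every }v,\text{ at most }10r^2\text{ tests of }v\text{ contain a bad item other than }v. \tag{7}$$

Assume that (7) holds and $H$ does not. We show that the decoder is correct.

*The first pass errs only on bad items.* Suppose inductively that this holds for the items smaller than $v$. By (7) and (4),

$$|\sigma_X(v)-\sigma_S(v)|\le10r^2\ln(2w)<\eta w/2.$$

If $v$ is defective and not weak, it is live and its score exceeds the threshold, so it is accepted. If $v$ is nondefective and not bad, then either it is not a live candidate or $\sigma_S(v)\le(1-3\eta)w$. In both cases it is not accepted. This completes the induction.

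*The second pass makes no errors.* Let $v$ be a nondefective live candidate. Each of its tests contains a defective, and that defective belongs to $X$ unless it is bad. By (7), at most $10r^2<\sqrt w$ tests of $v$ avoid $X\setminus\{v\}$. Hence $v$ is rejected.

Now let $v$ be defective. It is not hidden, so at least $2\sqrt w$ of its tests contain no other defective. Any element of $X\setminus\{v\}$ in such a test is bad. By (7), at least $2\sqrt w-10r^2\ge\sqrt w$ of these tests avoid $X\setminus\{v\}$. Hence $v$ is output. ∎

## 3. The range $2^{(\log n)^{1/4}}\le k\le n^{1-2\eta}$

We apply the sieve to several short labels of each item. This keeps the universe of each sieve polynomial in $k$.

**Parameters.** Set

$$J=\max\Big\{1,\Big\lfloor\frac{\ln(n/k)}{\log k}\Big\rfloor\Big\},\quad D_0=(n/k)^{1/J},\quad D=\lceil D_0\rceil,\quad w=\Big\lceil\frac{\max\{\ln D,\log k\}}{1-4\eta}\Big\rceil .$$

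Then $J\le\log n\le(\log k)^4$. Also $\ln D_0\le(2+o(1))\log k$, so $D\le k^{2.9}$ because $2/\ln2<2.9$.

If $J=1$, then $D_0=n/k\ge k^{2\eta}$. If $J\ge2$, then $\ln D_0\ge\log k$, so $D_0\ge k^{1.4}$. In both cases $(D/D_0)^J=1+o(1)$, and

$$Jw=\frac{1+o(1)}{1-4\eta}\max\{\ln(n/k),\log k\}. \tag{8}$$

**Design.** For an item $x$, let $u(x)=\lfloor x/D^{J-1}\rfloor$. Let $d_2(x),\dots,d_J(x)$ be the base-$D$ digits of $x\bmod D^{J-1}$. Define the labels

$$\lambda_1(x)=u(x),\qquad\lambda_j(x)=Du(x)+d_j(x)\quad(2\le j\le J).$$

Put

$$N_1=\lceil n/D^{J-1}\rceil,\quad p_1=\frac knD^{J-1},\qquad N_j=DN_1,\quad p_j=p_1/D\quad(j\ge2).$$

Part $j$ of the design consists of the preimages under $\lambda_j$ of the tests of the sliding sieve with parameters $N_j,p_j,D,w$. Its outcomes are those of the sieve with defective set $\lambda_j(S)$. The design is strongly explicit, since an entry is determined by arithmetic on $O(\log n)$-bit numbers.

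**Hypotheses of Proposition 4.** Work first in the i.i.d. model. The fibres of $\lambda_j$ are disjoint. They have size at most $D^{J-1}$ for $j=1$, and at most $D^{J-2}$ for $j\ge 2$. So labels belong to $\lambda_j(S)$ independently, each with probability at most $p_j$.

All parts have the same value $K=p_jN_j=(1+o(1))k$. Moreover,

$$N_1\le kD,\qquad N_j\le k^{6.8}\le K^7,\qquad p_j\le p_1=\frac{1+o(1)}{D_0}\le K^{-\eta}.$$

The conditions on $w$ in (1) follow from its definition and $\eta\le1/10$.

Part 1 is in setting (A), because $1/p_1=D_0^J/D^{J-1}\le D$. For $j\ge2$ we use setting (B), with the families $\{Du,\dots,Du+D-1\}$. The families that meet $\lambda_j(S)$ are exactly those indexed by $\lambda_1(S)$.

By (8), the total number of tests is at most

$$(1+o(1))\frac{kJw}{\ln 2}=\frac{1+o(1)}{1-4\eta}\,m^*(n,k).$$

**Decoding.** Decode part 1, and abort if it returns more than $2k$ labels. If $J=1$, these labels are the output. Otherwise, use them to list the candidates for the other parts, and decode those parts. Finally, join the digits that have the same value of $u$, aborting if some digit is missing or not unique.

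Each part has $O(\min\{n,kD\})$ candidates, which gives the running time in Theorem 1.

**Error probability.** If $J\ge2$, let $H_0$ be the event that two defectives have the same value of $u$. It is increasing, and its probability is at most $N_1p_1^2=Kp_1=O(k^{-0.4})$. If $J=1$, let $H_0$ be empty.

Suppose that $|S|\le2k$, that $H_0$ does not occur, and that every sieve decoder is correct when given its true candidate list. Then the output is $S$.

By Proposition 4, an error with $|S|\le2k$ is therefore contained in the union of two events. One is increasing and has probability $O(Jk^{-\eta/2})$. The other has probability $O(Jk^{-2})$. By Lemma 3, the error probability in the uniform model is

$$O(Jk^{-\eta/2}+Jk^{-3/2})\le k^{-\eta/3}.$$

In the i.i.d. model we add $\Pr(|S|>2k)\le e^{-k/3}$. This proves Theorem 1 in this range.

## 4. The range $k>n^{1-2\eta}$

If $m^*=n$, test the items individually. Otherwise $m^*=k\log k/\ln2<n$, and $p=k/n=o(1)$. Put

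$$Q=\Big\lceil\frac{k}{(1-p)\ln2}\Big\rceil,\qquad w=\lceil(1+\eta)\log n\rceil.$$

Test all residue classes modulo each of $Q,\dots,Q+w-1$. Output the items all of whose tests are positive. Decoding takes time $n(\log n)^{O(1)}$, and $n\le k^{3.9}$ in this range. The number of tests is at most

$$w(Q+w)\le\frac{1+\eta+o(1)}{1-2\eta}\,m^*.$$

Two distinct moduli have least common multiple at least $Q^2/w>n$. So the $w$ tests of an item are disjoint apart from that item. Each contains at most $n/Q$ other items. In the i.i.d. model, they therefore contain another defective independently, each with probability at most $1-(1-p)^{n/Q}\le1/2$.

An error requires that some item have another defective in each of its tests. This event is increasing and has probability at most $n2^{-w}\le n^{-\eta}$. Lemma 3 gives error probability at most $2n^{-\eta}$ in the uniform model. This proves Theorem 1 in this range.

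## 5. The range $k<2^{(\log n)^{1/4}}$

Here $m^*=(1+o(1))k\log n$. The low-order bits of each defective will serve as a seed that selects the codebooks used to encode its remaining bits.

### 5.1 Two codes

We use the following standard consequence of Zyablov's concatenated codes [17]. There is $\zeta=\zeta(\eta)>0$ such that, for every large $L$, one can construct in deterministic time $L^{O(1)}$ a binary linear code of dimension $L$, length at most $(1+\eta)L$, and distance at least $\zeta L$. Gaussian elimination corrects any pattern of fewer than $\zeta L$ erasures. We call this the *outer code*.

The inner code has constant size.

**Lemma 7.** Fix an integer $s\ge1$ and $\varepsilon_0>0$. For every sufficiently large $b$ there is a dyadic rational $\pi$ with the following property. Give each of at most $s$ users an independent codebook of $2^b$ words of length $\ell=\lceil(1+\eta)sb\rceil$, with independent Bernoulli$(\pi)$ entries. Let each user send the word indexed by a fixed $b$-bit message. Then, with probability at least $1-\varepsilon_0$, no other tuple of messages gives the same coordinatewise OR.

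*Proof.* Adding users preserves any ambiguity, so assume there are exactly $s$. First take $\pi=1-2^{-1/s}$, and let $b\to\infty$.

For a nonempty set $I$ of users, put $u=2^{-|I|/s}\in[1/2,1)$. By the law of large numbers, with probability $1-o(1)$ the sent words satisfy the following for every $I$:

- Their OR is zero in $(\frac12+o(1))\ell$ coordinates.
- In $(\frac{1-u}{2u}+o(1))\ell$ coordinates, their OR is one but all words sent by users outside $I$ are zero.

Condition on such sent words. A message tuple that differs from the true one exactly on $I$ uses fresh words for the users in $I$. The OR of these fresh words has independent coordinates, each zero with probability $u$. So the tuple produces the observed output with probability at most

$$u^{(1/2+o(1))\ell}(1-u)^{((1-u)/(2u)+o(1))\ell}\le u^{(1+o(1))\ell}=2^{-(1+\eta+o(1))|I|b}.$$

Here we used $(1-u)^{1-u}\le u^u$. This holds because $u\ln u-(1-u)\ln(1-u)$ is concave on $[1/2,1]$ and vanishes at both ends.

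There are at most $2^{|I|b}$ such tuples for each of the finitely many sets $I$. Hence the failure probability tends to zero. For fixed $b$, this probability does not depend on the messages and is a polynomial in $\pi$. We may therefore replace $\pi$ by a nearby dyadic rational. ∎

### 5.2 The design

Put $\bar k=\lfloor(1+\eta)k\rfloor$ and $\varepsilon_0=\zeta/8$. By Chebyshev's inequality there is a constant integer $s_*$ such that any sum of independent indicators with mean at most $s_*/(1+\eta/2)$ reaches $s_*$ with probability at most $\varepsilon_0$. Define

$$(s,B)=\begin{cases}(\bar k,\,1)&\text{if }\bar k\le s_*/\eta,\\ \big(s_*,\,\lceil(1+\eta)\bar k/s_*\rceil\big)&\text{otherwise.}\end{cases}$$

Then $Bs\le(1+2\eta)\bar k$, and $s$ takes only finitely many values. For each value, fix $b\ge1/\eta$, $\ell$ and $\pi$ as in Lemma 7. Since $\pi$ is dyadic, a random codebook can be generated from a constant number $c_0$ of uniform bits.

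Let $L=\lceil\log n\rceil$ and $\tau=2\lceil(\log n)^{1/4}\rceil$, so that $\bar k\le2^{\tau/2+1}$. Write each item as

$$x=2^{\tau^2}z+g,\qquad 0\le g<2^{\tau^2}.$$

Interpret the *seed* $g$ as a polynomial of degree less than $\tau$ over $\mathbb F_{2^\tau}$. This field can be constructed deterministically in time polynomial in $\tau$ [14].

Regard the *payload* $z$ as an $L$-bit string, and encode it with the outer code. Pad the result with zeros and cut it into $R\le(1+\eta)L/b+1$ blocks of $b$ bits. For large $n$ we have $\tau\le R\le2^\tau$. Fix distinct points $\omega_1,\dots,\omega_R\in\mathbb F_{2^\tau}$.

**Header.** Let $B_0$ be the least power of two that is at least $2\bar k$. For each round $j\le\tau$, create $B_0$ buckets of $2\tau^2$ tests each. The first $\log B_0$ bits of $g(\omega_j)$ select a bucket. In that bucket, the column of $x$ consists of the bits of $g$ followed by their complements. It is zero in the other buckets of the round.

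**Body.** For each round $j\le R$, create $B$ buckets of $\ell$ tests each. The first $c_0$ bits of $g(\omega_j)$ specify a codebook. The other bits, read as an integer modulo $B$, select a bucket. In that bucket, the column of $x$ is the codeword of its $j$th block. It is zero in the other buckets of the round.

This design is strongly explicit. The header has $O(k\tau^3)=o(k\log n)$ tests. The body has

$$RB\ell\le(1+o(1))(1+2\eta)^4\,k\log n$$

tests.

### 5.3 Decoding

We prove correctness for a uniformly random set of any fixed size $k'\le\bar k$. This suffices for both models, since $\Pr(|S|>\bar k)\le e^{-\eta^2k/3}$ in the i.i.d. model.

Replace the defectives by $k'$ independent uniform items below $2^{\tau^2}\lfloor n/2^{\tau^2}\rfloor$. This changes probabilities by at most $O((k^2+k2^{\tau^2})/n)\le n^{-1/2}$.

Condition on all the payloads. The seeds $g_1,\dots,g_{k'}$ are then independent and uniform. By polynomial interpolation, the vectors

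$$(g_1(\omega_j),\dots,g_{k'}(\omega_j)),\qquad j=1,\dots,R, \tag{9}$$

are uniform and $\tau$-wise independent.

**Recovering the seeds.** A header bucket has exactly $\tau^2$ positive tests if and only if it contains a defective and all its defectives have the same seed. The decoder reads the seed from each such bucket, so it never reads a false seed.

In each header round, a given defective is alone in its bucket with probability at least $1/2$. The $\tau$ header rounds are independent. So, except with probability $\bar k2^{-\tau}$, every defective is alone in some round. In that case the seeds are distinct and all are recovered.

**Recovering the payloads.** The seeds determine the bucket and codebook of each defective in every body round. In a bucket with at most $s$ defectives, the decoder tries all tuples of blocks, of which there are at most $2^{sb}=O(1)$. It accepts a tuple if that tuple is the only one consistent with the outcomes. In all other cases it erases the blocks of the bucket. Accepted blocks are always correct.

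Fix a defective. Call a body round *lost* if this procedure, run with the true seeds, erases its block. We bound the probability of each cause of erasure.

If $s=\bar k$, its bucket cannot contain more than $s$ defectives. Otherwise, each other defective independently joins that bucket with probability at most $1/B+2^{c_0-\tau}=(1+o(1))/B$. The expected number that join is at most $s_*/(1+\eta/2)$. So the bucket contains more than $s$ defectives with probability at most $\varepsilon_0$.

The codebooks are independent of the bucket choices. By Lemma 7, ambiguity contributes at most another $\varepsilon_0$. Thus each round is lost with probability at most $2\varepsilon_0$.

Whether round $j$ is lost depends only on the $j$th vector in (9), so these events are $\tau$-wise independent. Let $Y$ be the number of lost rounds, and let $E=\lceil\zeta L/b\rceil$. As in [13], apply Markov's inequality to $\binom Y\tau$:

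$$\Pr(Y\ge E)\le\frac{\binom R\tau(2\varepsilon_0)^\tau}{\binom E\tau}\le\Big(\frac{2\varepsilon_0R}{E-\tau}\Big)^\tau\le2^{-\tau}.$$

The last step uses $R/(E-\tau)\le2/\zeta$, which holds for large $n$. If $Y<E$, fewer than $\zeta L$ bits are erased, and the outer code recovers the payload.

The total error probability is at most

$$2\bar k2^{-\tau}+n^{-1/2}=O\big(2^{-(\log n)^{1/4}}\big).$$

Decoding takes time $k(\log n)^{O(1)}$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

We use the method of conditional expectations, as Porat and Rothschild do [12]. We apply it to an exponential moment of the distance distribution, which is the quantity that Mazumdar [11] estimates through the minimum and average distances.

Put $q=32k$ and $w=\lceil2\ln(n/\varepsilon)\rceil$. Given $2n$ words in $\{1,\dots,q\}^w$, let $A_{ij}$ be the number of coordinates where words $i$ and $j$ agree. Define

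$$\Phi=\sum_i\sum_{j\ne i}(2^{A_{ij}}-1).$$

For independent uniform words, $\mathbb E\Phi=2n(2n-1)\mu$, where $\mu=(1+1/q)^w-1$.

Fix the symbols one at a time, each time without increasing the conditional expectation of $\Phi$. The conditional expectation of $2^{A_{ij}}$ is a product of $w$ factors from $\{1,\,2,\,1+1/q\}$, so this takes polynomial time. We obtain words with $\Phi\le2n(2n-1)\mu$.

Keep the $n$ indices $i$ with the smallest sums $\sum_{j\ne i}(2^{A_{ij}}-1)$. Each of these sums is at most $2(2n-1)\mu\le6(n-1)\mu$. Hence, among the kept indices,

$$\frac1{n-1}\sum_{j\ne i}2^{A_{ij}}\le1+6\mu\le(1+\mu)^6\le e^{6w/q}. \tag{10}$$

Replace each symbol by the corresponding unit vector of length $q$, as in [8], and use the resulting vectors as columns. The matrix has $qw=O(k\log(n/\varepsilon))$ rows.

If the columns in $S$ cover a column $i\notin S$, then $\sum_{j\in S}A_{ij}\ge w$. Conditional on $i\notin S$, the set $S$ is a uniform $k$-subset of the other indices. Maclaurin's inequality says that the average product of $k$ distinct terms of a nonnegative sequence is at most the $k$th power of the mean of the sequence. With Markov's inequality and (10), it gives

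$$
\Pr(i\text{ is covered}\mid i\notin S)\le2^{-w}\,\mathbb E\Big[\prod_{j\in S}2^{A_{ij}}\ \Big|\ i\notin S\Big]\le2^{-w}e^{3w/16}\le e^{-w/2}\le\frac\varepsilon n .
$$

A union bound over $i$ completes the proof. ∎

## References

1. W. H. Bay, E. Price, J. Scarlett. Optimal non-adaptive probabilistic group testing in general sparsity regimes. arXiv:2006.01325.
2. S. Bondorf, B. Chen, J. Scarlett, H. Yu, Y. Zhao. Sublinear-time non-adaptive group testing with $O(k\log n)$ tests via bit-mixing coding. arXiv:1904.10102.
3. A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, P. Loick. Optimal group testing. arXiv:1911.02287.
4. D. Eppstein, M. T. Goodrich, D. S. Hirschberg. Improved combinatorial group testing algorithms for real-world problem sizes. arXiv:cs/0505048.
5. V. Guruswami, H.-P. Wang. Nonadaptive noise-resilient group testing with order-optimal tests and fast-and-reliable decoding. arXiv:2311.08283.
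6. H. A. Inan, P. Kairouz, M. Wootters, A. Özgür. On the optimality of the Kautz–Singleton construction in probabilistic group testing. arXiv:1808.01457.
7. H. A. Inan, A. Özgür. Strongly explicit and efficiently decodable probabilistic group testing. *ISIT*, 2020.
8. W. Kautz, R. Singleton. Nonrandom binary superimposed codes. *IEEE Trans. Inform. Theory*, 1964.
9. K. Lee, K. Chandrasekher, R. Pedarsani, K. Ramchandran. SAFFRON: A fast, efficient, and robust framework for group testing based on sparse-graph codes. *IEEE Trans. Signal Process.*, 2019.
10. M. B. Malyutov. The separating property of random matrices. *Mathematical Notes*, 1978.
11. A. Mazumdar. Nonadaptive group testing with random set of defectives. *IEEE Trans. Inform. Theory*, 2016.
12. E. Porat, A. Rothschild. Explicit non-adaptive combinatorial group testing schemes. *ICALP*, 2008.
13. J. P. Schmidt, A. Siegel, A. Srinivasan. Chernoff–Hoeffding bounds for applications with limited independence. *SIAM J. Discrete Math.*, 1995.
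14. V. Shoup. New algorithms for finding irreducible polynomials over finite fields. *Math. Comp.*, 1990.
15. T.-K. Tran, J. Scarlett. Improved constants in the Kautz–Singleton construction for probabilistic group testing. arXiv:2611.25468.
16. H.-P. Wang, R. Gabrys, V. Guruswami. Quickly-decodable group testing with fewer tests: Price–Scarlett and Cheraghchi–Nakos's nonadaptive splitting with explicit scalars. arXiv:2405.16370.
17. V. V. Zyablov. An estimate of the complexity of constructing binary linear cascade codes. *Problems Inform. Transmission*, 1971.
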